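# Compressible flow with Navier slip along a damped plate: a short proof, and an obstruction at a clamped edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhandari, Djebour and Nečasová state local existence and uniqueness of $L^p$–$L^q$ strong solutions for a compressible fluid slipping along a damped plate. We show that the existence statement is false as printed, even for smooth compatible data, because the curvature of the wall jumps at the edge of the plate. We give a short proof of uniqueness exactly as stated. We prove existence, with the same exponents and spaces and for large data, when the plate is smoothly joined to the wall or is periodic. The proof rests on one explicit boundary lifting and one energy estimate.

## 1. The problem and the results

### 1.1 The model

Throughout,
$$2<p<\infty,\quad 3<q<\infty,\quad \tfrac2p+\tfrac1q<1,\qquad \mu>0,\quad 2\mu+3\lambda>0,\quad \gamma\ge1,$$
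and $S(A)=\mu(A+A^\top)+\lambda(\operatorname{tr}A)I$.

Let $\Omega_0\subset\mathbb R^3$ be a smooth bounded domain. Its boundary contains the plate $\omega\times\{0\}$, where $\omega\subset\mathbb R^2$ is a smooth bounded domain, and the fluid lies below the plate. Near the plate, the wall is the graph of a smooth function $h_0$ over an open set $\omega'\supset\overline\omega$, with $h_0=0$ on $\omega$.

A plate displacement $\eta$ moves this graph to the graph of $h=h_0+E\eta$. Here $E$ is a linear extension operator from $\omega$ to $\omega'$, with supports in a fixed compact set. We always require that the moved wall does not touch itself, and we write $\Omega(\eta)$ for the domain it bounds. The wall velocity is $W=(E\eta_t)e_3$ on the graph and $W=0$ elsewhere. The friction coefficient $\beta$ is a function on $\partial\Omega_0$, carried along with the wall.

With $\sigma=S(\nabla\tilde v)-\rho^\gamma I$ and $N=(-\nabla h,1)$, the system is
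$$
\begin{cases}
\rho_t+\operatorname{div}(\rho\tilde v)=0,\qquad \rho(\tilde v_t+\tilde v\cdot\nabla\tilde v)=\operatorname{div}\sigma&\text{in }\Omega(\eta),\\
(\tilde v-W)\cdot n=0,\qquad[\sigma n+\beta(\tilde v-W)]_{\tan}=0&\text{on }\partial\Omega(\eta),\\
P\eta:=\eta_{tt}+\Delta^2\eta-\Delta\eta_t=-E^*(\sigma N\cdot e_3)&\text{in }\omega .
\end{cases}\tag{1}
$$
Here $n$ is the outer unit normal and $E^*$ is the $L^2$-adjoint of $E$. The plate is *clamped*: $\eta=0$ and $\nabla\eta=0$ on $\partial\omega$. We consider three cases.

* **I. Sharp joint.** $E$ is extension by zero, so $E^*$ is restriction. The friction is a constant $\beta_1$ on the plate and a constant $\beta_0$ elsewhere. This is exactly the system of [BDN].
* **II. Smooth joint.** $E$ is Stein's extension operator, cut off to an arbitrarily thin collar around $\omega$, and $\beta$ is smooth. Thus the wall yields in the collar.
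* **III. No joint.** $\omega=\omega'=\mathbb T^2$, $\Omega_0=\mathbb T^2\times(-1,0)$, and $E$ is the identity. The constants $\beta_0,\beta_1$ are arbitrary. The equations are those of [BDN], clamping is void, and absence of contact means $1+\eta>0$.

We abbreviate $L^p(0,T;Y)$ to $L^pY$ and set
$$B=B^{2-2/p}_{qp},\qquad \mathbb E=W^{1,p}L^q\cap L^pW^{2,q},\qquad
\mathbb P=\{\eta\in L^pW^{4,q}(\omega):\ \eta_t\in\mathbb E,\ \eta\text{ clamped}\}.$$
We include $\|u(0)\|_B$ in the norm of $\mathbb E$, and $\|\eta(0)\|_{B^{4-2/p}_{qp}}$ in the norm of $\mathbb P$. The standard embeddings [A, Theorem III.4.10.2]
$$\mathbb E\subset C([0,T];B)\subset L^\infty W^{1,q},\qquad
\mathbb P\subset C([0,T];B^{4-2/p}_{qp})\subset L^\infty W^{3,q}\tag{2}$$
then have constants independent of $T\le1$.

A *solution* is a solution of (1) with
$$\rho\in L^\infty W^{1,q}\cap W^{1,p}L^q,\qquad\tilde v\in\mathbb E,\qquad\eta\in\mathbb P,$$
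where the spatial norms of $\rho$ and $\tilde v$ are taken over $\Omega(\eta(t))$. By (2), this is the class of [BDN]. On $\Omega:=\Omega(\eta^0)$, the initial values of $(\rho,\tilde v,\eta,\eta_t)$ satisfy
$$
\begin{gathered}
\rho^0\in W^{1,q},\quad\min\rho^0>0,\quad v^0\in B,\quad\eta^0\in B^{4-2/p}_{qp},\quad\eta^1\in B,\\
\eta^0\text{ is clamped},\qquad (v^0-W(0))\cdot n=0 .
\end{gathered}\tag{3}
$$
Since $2-2/p>1+1/q$, gradients of functions in $B$ have boundary traces. By (2), a solution can therefore exist only if
$$\eta^1\text{ is clamped},\qquad[S(\nabla v^0)n+\beta(v^0-W(0))]_{\tan}=0.\tag{4}$$

### 1.2 Previous results

Murata [M] proved local $L^p$–$L^q$ well-posedness for compressible flow with slip in a fixed domain. Djebour and Takahashi [DT] treated an incompressible fluid slipping along a periodic damped plate. For compressible fluids without slip, see Maity and Takahashi [MT] for plates, and Breit and Ngougoue Ngougoue [BN] for shells.

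The only result I know on strong solutions of (1) is [BDN, Theorem 1.1]. It asserts local existence and uniqueness in case I for all data satisfying (3) and $1+\eta^0>0$.

### 1.3 New results

**Theorem 1.**

(a) *In cases I, II and III, data satisfying (3) have at most one solution on any interval $[0,T]$.*

(b) *In cases II and III, data satisfying (3) have a solution for some $T>0$ if and only if (4) holds.*

I do not prove the existence statement of [BDN] as printed, because it is false. It omits (4), and adding (4) does not repair it.

**Theorem 2.** *Consider case I, and let $\nu$ be the horizontal outer unit normal of $\partial\omega$.*

(a) *For almost every $t$, every solution satisfies*
$$(\tilde v\cdot\nu)\,\Delta\eta=0\quad\text{and}\quad(\beta_1-\beta_0)\,\tilde v=0\qquad\text{on }\partial\omega\times\{0\}.$$

(b) *Let $\beta_0=\beta_1$. For every choice of $\Omega_0,\omega,p,q$, there are data satisfying (3) and (4), with $\eta^0=0$ and constant $\rho^0$, that have no solution for any $T>0$. If $2/p+3/q<1$, one can take $\eta^1=0$ and $v^0\in C^\infty(\overline{\Omega_0})$.*

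The corresponding gap is in [BDN, §4.1], which uses three $L^q$ derivatives of the zero extension of $\eta-\eta^0$. These exist only if $\Delta(\eta-\eta^0)=0$ on $\partial\omega$. Cases II and III supply the missing regularity. I do not address existence for case I in a larger class.

The proof in [BDN] uses maximal regularity with boundary data in a negative Sobolev space, product lemmas for that space, Schauder's theorem with a weak continuity argument, and a separate uniqueness proof with two appendices. Three devices replace these steps.

1. Using the velocity relative to the moving coordinates puts the system in a short divergence form (§2).
2. One energy estimate gives both uniqueness and a contraction (§3).
3. An explicit lifting moves all boundary errors into the interior (§4). No space of boundary data is needed, and linear theory is used only with homogeneous boundary conditions.

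The vertical change of domain, the plate-then-fluid cascade and the use of the energy norm for uniqueness are as in [BDN]. Contracting in a weak norm on a strongly bounded set is a classical idea [K]. No result of [BDN] is used. Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 2.

## 2. The system on a fixed domain

Let $\Gamma=\partial\Omega$, with outer normal $n$. Choose a smooth cutoff $\theta$ that equals $1$ near the movable part of $\Gamma$ and vanishes on the part of $\Gamma$ outside the graph. For $y=(y',y_3)$ put
$$L\psi(y)=\theta(y)\,(E\psi)(y')\,e_3 .$$
In all three cases, $L:W^{j,r}_0(\omega)\to W^{j,r}(\Omega)$ is bounded for $j\le2$ and $1<r<\infty$. Also $L\eta\in L^\infty W^{2,\infty}$ for $\eta\in\mathbb P$. The formula $\int_\omega(L^*f)\psi=\int_\Gamma f\cdot L\psi$ defines a bounded operator $L^*:L^q(\Gamma)\to L^q(\omega)$.

For short times, $X=\mathrm{id}+L(\eta-\eta^0)$ is a diffeomorphism of the ambient space that maps $\Omega$ onto $\Omega(\eta)$. Set
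$$F=\nabla X,\qquad J=\det F,\qquad G=JF^{-\top},$$
$$v=\tilde v\circ X,\qquad u=F^{-1}(v-X_t),\qquad m=J\,\rho\circ X .$$
Composition with $X$ preserves the solution class. The material derivative becomes $\partial_t+u\cdot\nabla$, and Piola's identity gives $J(\operatorname{div}\sigma)\circ X=\operatorname{div}((\sigma\circ X)G)$. On the boundary, $n\,dS$ is carried to $Gn\,dS$, and tangent vectors are multiplied by $F$. Hence (1) is equivalent to the following system with $(\hat u,\hat\eta)=(u,\eta)$:
$$F=I+\nabla L(\hat\eta-\eta^0),\qquad m_t+\operatorname{div}(m\hat u)=0,\qquad m(0)=\rho^0,\tag{5}$$
$$
\begin{cases}
m(v_t+\hat u\cdot\nabla v)=\operatorname{div}\Pi&\text{in }\Omega,\\
u\cdot n=0,\qquad[F^\top\Pi n+Ku]_{\tan}=0&\text{on }\Gamma,\\
P\eta=-L^*(\Pi n)&\text{in }\omega,\\
(u,\eta,\eta_t)(0)=(u^0,\eta^0,\eta^1).
\end{cases}\tag{6}
$$
Here $u^0=v^0-L\eta^1$ and
$$v=Fu+L\eta_t,\qquad \Pi=\big(S(\nabla v\,F^{-1})-(m/J)^\gamma I\big)G,\qquad K=\beta\,|Gn|\,F^\top F .$$

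We treat $z=(\hat u,\hat\eta)$, with $\hat u\cdot n=0$, $\hat\eta\in\mathbb P$ and $\hat\eta(0)=\eta^0$, as an *input*. It determines the coefficients through (5). Then (6) is a linear problem for the *output* $Z=(u,\eta)$.

## 3. The energy estimate

Define
$$\|(u,\eta)\|_*^2=\sup_{t\le T}\big(\|u\|_2^2+\|\eta_t\|_2^2+\|\eta\|_{H^2}^2\big)+\int_0^T\big(\|u\|_{H^1}^2+\|\eta_t\|_{H^1}^2\big)\,dt .$$
By Korn's inequality, there are $\delta\in(0,\frac12)$ and $c,C>0$ such that $\|F-I\|_\infty\le\delta$ implies
$$\int_\Omega S(\nabla\phi\,F^{-1})G:\nabla\phi\ \ge\ c\|\phi\|_{H^1}^2-C\|\phi\|_2^2 .\tag{7}$$

**Lemma 3.** *In any of the three cases, let $z_1,z_2$ be inputs with outputs $Z_1,Z_2$ such that $v_i\in\mathbb E$, $\eta_i\in\mathbb P$ and $\|F_i-I\|_\infty\le\delta$. Put*
$$g(t)=1+\sum_i\big(\|\partial_t(u_i,v_i)\|_q+\|\nabla(u_i,\hat u_i,v_i)\|_\infty\big),$$
*and suppose that for $i=1,2$*
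$$\|g\|_{L^p(0,T)}+\sup_t\big(\|m_i\|_{W^{1,q}}+\|F_i\|_{W^{1,\infty}}+\|(1/m_i,u_i,\hat u_i)\|_\infty\big)\le M .$$
*If $T$ is small in terms of $M$, then $\|Z_1-Z_2\|_*\le\frac12\|z_1-z_2\|_*$.*

*Proof.* Write $\bar f=f_1-f_2$, $D_0=\|\bar z\|_*$ and $D_1=\|\bar Z\|_*$. Let $\kappa=\|g\|_{L^2(0,T)}$, so that $T^{1/2}\le\kappa\le MT^{1/2-1/p}$. Constants may depend on $M$.

*Coefficients.* Test $\bar m_t+\operatorname{div}(\bar m\hat u_1)=-\operatorname{div}(m_2\bar{\hat u})$ with $\bar m$. Since $\nabla m_2\in L^3$ and $H^1\subset L^6$,
$$\tfrac d{dt}\|\bar m\|_2^2\le Cg\|\bar m\|_2^2+C\|\bar{\hat u}\|_{H^1}^2 .$$
Gronwall's lemma and the boundedness of $L$ give
$$\sup_t\big(\|\bar m\|_2+\|\bar F\|_{H^1}\big)+\|\bar F_t\|_{L^2L^2}\le CD_0.\tag{8}$$

*Interior terms.* Let $\phi=F_1\bar u+L\bar\eta_t=\bar v-\bar Fu_2$. Subtracting the momentum equations gives
$$m_1(\phi_t+\hat u_1\cdot\nabla\phi)-\operatorname{div}\bar\Pi=-m_1\bar F_tu_2-r,\tag{9}$$
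where
$$r=m_1\big(\bar F\partial_tu_2+\hat u_1\cdot\nabla(\bar Fu_2)+\bar{\hat u}\cdot\nabla v_2\big)+\bar m(\partial_tv_2+\hat u_2\cdot\nabla v_2).$$
Moreover, $\bar\Pi=S(\nabla\phi\,F_1^{-1})G_1+\Theta$ with $|\Theta|\le C(|\nabla\bar F|+g|\bar F|+|\bar m|)$. By (8) and $L^2\cdot L^3\subset L^{6/5}$,
$$\|r\|_{6/5}+\|\Theta\|_2\le CgD_0 .$$

*Boundary terms.* Test (9) with $\phi$, test the difference of the plate equations with $\bar\eta_t$, and add. The terms $\int_\Gamma\bar\Pi n\cdot L\bar\eta_t$ cancel. Since $\bar u$ is tangential, the slip condition turns the remaining boundary term into
$$\int_\Gamma F_1^\top\bar\Pi n\cdot\bar u=-\int_\Gamma\big(K_1\bar u+\bar Ku_2+\bar F^\top\Pi_2n\big)\cdot\bar u\ \le\ C\big(\|\bar u\|_2+gD_0\big)\|\bar u\|_{H^1}.$$
Here we used (8) and $\|f\|_{L^2(\Gamma)}^2\le C\|f\|_2\|f\|_{H^1}$.

*Conclusion.* By the continuity equation for $m_1$, the first term of (9) contributes $\frac12\frac d{dt}\int m_1|\phi|^2$. With (7), we obtain
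$$
\begin{aligned}
\frac12\frac d{dt}&\Big(\int_\Omega m_1|\phi|^2+\|\bar\eta_t\|_2^2+\|\Delta\bar\eta\|_2^2\Big)+c\|\phi\|_{H^1}^2+\|\nabla\bar\eta_t\|_2^2\\
&\le C\|\bar F_t\|_2\,D_1+C(D_1+gD_0)\big(\|\phi\|_{H^1}+\|\bar u\|_{H^1}\big).
\end{aligned}
$$
The pairs $(\phi,\bar\eta_t)$ and $(\bar u,\bar\eta_t)$ have comparable norms, both in $L^2$ and in $H^1$. All initial values vanish, and $\|\bar\eta\|_{H^2}\le C(\|\Delta\bar\eta\|_2+\sup_t\|\bar\eta_t\|_2)$. Integrating in time gives
$$D_1^2\le C\kappa\,(D_1^2+D_0D_1).$$
Now choose $T$ so that $C\kappa\le\frac13$. ∎

**Proof of Theorem 1(a).** The density of a solution stays bounded away from zero, by integration along characteristics. On a short interval, two solutions satisfy the hypotheses of Lemma 3 with $z_i=Z_i$. Indeed, $u=F^{-1}(v-L\eta_t)$, where $v,L\eta_t\in\mathbb E$ and $F\in L^\infty W^{1,\infty}\cap W^{1,\infty}L^q$, and $F\to I$ uniformly as $t\to0$.

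The solutions therefore agree for a short time. If their maximal interval of agreement ended at some $t_0<T$, the same argument with reference domain $\Omega(\eta(t_0))$ would extend it. ∎

## 4. Existence

We now consider cases II and III. Then $L:W^{j,q}(\omega)\to W^{j,q}(\Omega)$ is bounded for all $j\le3$, and $\Gamma$ is of class $W^{3,q}\subset C^2$. Extend $n$ to $W^{2,q}(\Omega)$ and $\beta$ to $C^2(\overline\Omega)$. Let $d\in C_c^2$ agree near $\Gamma$ with the signed distance, so that $d=0$ and $\nabla d=n$ on $\Gamma$. Write
$$\mathcal Au=\rho^0u_t-\operatorname{div}S(\nabla u),\qquad\mathcal Bu=[S(\nabla u)n+\beta u]_{\tan}.$$
Note that $S(\nabla u)n=\sum_ja_j\partial_ju$, where the matrices $a_j$ are linear in $n$.

### 4.1 The lifting

**Lemma 4.** *There are linear operators $Q_1,Q_2,Q_3$, bounded on $L^q(\Omega)$, $W^{2,q}(\Omega)$, $B$ and $\mathbb E$, such that for $f\in B$*
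$$Q_jf=0,\qquad\partial_nQ_jf=\partial_jf\qquad\text{on }\Gamma .$$

*Proof.* For all small $\tau\ge0$, the map $y\mapsto y+\tau d(y)e_j$ is a $C^2$ diffeomorphism of the ambient space. It fixes $\Gamma$ pointwise, so by continuity in $\tau$ it preserves $\Omega$. Fix such a $\tau>0$ and set
$$Q_jf(y)=\frac{f(y+\tau d(y)e_j)-f(y)}{\tau}.$$
The chain rule gives the boundary identities and the bounds on $L^q$ and $W^{2,q}$. Interpolation and density extend them to $B$. Since $Q_j$ does not depend on time, it is bounded on $\mathbb E$. ∎

If $w=0$ on $\Gamma$, then $\nabla w=\partial_nw\otimes n$ there, and so
$$\mathcal Bw=\mu\,[\partial_nw]_{\tan}.\tag{10}$$

### 4.2 Two linear facts

We use maximal regularity for two uncoupled equations with time-independent coefficients and homogeneous boundary conditions. In both statements, the solution is bounded by the data, uniformly for small $T$.

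**(L1)** *Let $f\in L^pL^q$, and let $U^0\in B$ satisfy $U^0\cdot n=0$ and $\mathcal BU^0=0$. There is a unique $U\in\mathbb E$ with $\mathcal AU=f$, $U\cdot n=0$, $\mathcal BU=0$ and $U(0)=U^0$.*

**(L2)** *Let $H\in L^pL^q$, and let $\eta^0\in B^{4-2/p}_{qp}$ and $\eta^1\in B$ be clamped. There is a unique $\eta\in\mathbb P$ with $P\eta=H$ and these initial values.*

For bounded Euclidean domains, (L1) with $\beta=0$ is due to Murata [M, Theorem 7.2], and (L2) is due to Denk and Schnaubelt [DS]. The $\mathcal R$-sectoriality proved in [DS] covers all $p,q$. The initial values range over the usual interpolation spaces [G]. The other cases reduce to these as follows.

*Friction.* The substitution $U=e^{-\beta d/\mu}\tilde U$ removes $\beta$ from the boundary condition. It adds lower-order terms to $\mathcal A$, whose norm from $\mathbb E$ to $L^pL^q$ is $O(T^{1/p})$ by (2). A Neumann series absorbs them.

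*Periodic plate.* On $\mathbb T^2$ we have $P=(\partial_t-e^{i\pi/3}\Delta)(\partial_t-e^{-i\pi/3}\Delta)$, so one solves two heat equations.

*Periodic fluid.* Take $\chi\in C_c^\infty(\mathbb R^2)$ whose lattice translates sum to $1$, and a cutoff $\chi'$ equal to $1$ near its support. Apply $1-d\,n\cdot\nabla$ to both. They keep these properties and now have zero normal derivative, so multiplication by them preserves the boundary conditions. Solve (L1) with data $(\chi'f,\chi'U^0)$ in a bounded domain that agrees with the unrolled layer near $\operatorname{supp}\chi'$. Multiply by $\chi$ and periodize. This solves the periodic problem up to an $O(T^{1/p})$ commutator, which a Neumann series removes. Uniqueness follows by testing with $U$.

### 4.3 Proof of Theorem 1(b)

We have seen that (4) is necessary, so assume it. Write $\|Z\|=\|u\|_{\mathbb E}+\|\eta\|_{\mathbb P}$, and let $\mathcal K$ be the set of inputs $z\in\mathbb E\times\mathbb P$ with $\|z\|\le R$. Below, $C$ and $C_1$ do not depend on $R$ or $T$. The letter $\varepsilon$ denotes quantities that tend to $0$ as $T\to0$ for fixed $R$, uniformly in $z\in\mathcal K$.

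**Step 1: the coefficients.** Fix $z\in\mathcal K$. By (2) and $W^{1,q}\subset L^\infty$, the space $\mathbb E$ is a Banach algebra, uniformly in $T$. By (2) again, $F$ is bounded in $L^\infty W^{2,q}\cap W^{1,\infty}L^q$, and $F(0)=I$. Since $\|\cdot\|_{L^p(0,T)}\le T^{1/p}\|\cdot\|_{L^\infty(0,T)}$, we get $\|F-I\|_{\mathbb E}\le\varepsilon$. For the same reason,
$$\|b(F,n)\|_{\mathbb E}\le\varepsilon\quad\text{whenever $b$ is smooth for $F$ near $I$ and }b(I,\cdot)=0.\tag{11}$$

The flow $Y$ of $\hat u$ preserves $\Omega$, and the solution of (5) is given by $m(t,Y)\det\nabla Y=\rho^0$. Differentiate $Y_t=\hat u(t,Y)$ twice in space. Since $\|\hat u\|_{L^1W^{2,q}}\le\varepsilon$, Gronwall's lemma gives $\|Y-\mathrm{id}\|_{L^\infty W^{2,q}}\le\varepsilon$. As $\rho^0$ is uniformly continuous, it follows that
$$\|m\|_{L^\infty W^{1,q}}\le C,\qquad\|m-\rho^0\|_{L^\infty L^\infty}\le\varepsilon.\tag{12}$$
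The equation also gives $m_t\in L^\infty L^q$.

**Step 2: the error terms.** Let $Z=(u,\eta)\in\mathbb E\times\mathbb P$ have the initial values in (6), and define $v$ and $\Pi$ as there. By (11),
$$\|v-u\|_{\mathbb E}\le C\|\eta\|_{\mathbb P}+\varepsilon\|Z\|.$$

The momentum equation reads $\mathcal Au+f=0$, where
$$f=\mathcal A(v-u)+(m-\rho^0)v_t+m\hat u\cdot\nabla v-\operatorname{div}\big(\Pi-S(\nabla v)\big).$$
The viscous part of $\Pi-S(\nabla v)$ is $\nabla v$ times a coefficient of type (11). Convection and the pressure term lie in $L^\infty L^q$, so they gain a factor $T^{1/p}$. With (12),
$$\|f\|_{L^pL^q}\le C\|\eta\|_{\mathbb P}+\varepsilon(1+\|Z\|).\tag{13}$$

The pressure drops out of the slip condition, because $F^\top Gn=Jn$. Hence
$$[F^\top\Pi n+Ku]_{\tan}=\mathcal Bu+\Big[\sum_j\big(a_j\partial_j(v-u)+b_j\partial_jv\big)+\beta b_0u\Big]_{\tan}.$$
The matrices $b_0,\dots,b_3$ are smooth functions of $F$ and the unit vector $n$, and they vanish at $F=I$. Extend them to all $n\in\mathbb R^3$ with these properties, so that (11) applies. Put
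$$w=\frac1\mu\Big(\sum_j\big(a_jQ_j(v-u)+b_jQ_jv\big)+d\,\beta b_0u\Big).$$
Lemma 4, (10) and the algebra property give
$$w|_\Gamma=0,\qquad[F^\top\Pi n+Ku]_{\tan}=\mathcal B(u+w),\qquad\|w\|_{\mathbb E}\le C\|\eta\|_{\mathbb P}+\varepsilon\|Z\|.\tag{14}$$
At $t=0$, conditions (3) and (4) show that $U^0=u^0+w(0)$ is admissible in (L1).

Finally, $v\mapsto\nabla v|_\Gamma$ is bounded from $B$ to $L^q(\Gamma)$. Thus $\Pi n\in L^\infty L^q(\Gamma)$ by (2), and
$$\|L^*(\Pi n)\|_{L^pL^q}\le\varepsilon(1+\|Z\|).\tag{15}$$

**Step 3: solving (6).** Use (L1) and (L2) to solve
$$\mathcal AU=\mathcal Aw-f,\qquad P\eta^+=-L^*(\Pi n),$$
with initial values $U^0$ and $(\eta^0,\eta^1)$. Set $u^+=U-w$. The map $Z\mapsto Z^+=(u^+,\eta^+)$ is affine and preserves the initial values. By (14), its fixed points solve (6). By (13)–(15), there is $C_1\ge1$ such that
$$\|u^+\|_{\mathbb E}\le C_1(1+\|\eta\|_{\mathbb P})+\varepsilon(1+\|Z\|),\qquad\|\eta^+\|_{\mathbb P}\le C_1+\varepsilon(1+\|Z\|).$$
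Differences satisfy the same bounds without the constant terms, which come only from the data and the pressure.

Use the norm $\|Z\|'=\|u\|_{\mathbb E}+4C_1\|\eta\|_{\mathbb P}$. For small $T$, the map is a $\frac12$-contraction and $\|Z^+\|'\le6C_1^2+\frac12\|Z\|'$. Its fixed point $\Lambda z$ therefore satisfies $\|\Lambda z\|\le12C_1^2$.

**Step 4: the fixed point.** Let $\eta_*$ solve (L2) with $H=0$, and fix $R\ge12C_1^2$ so large that $(0,\eta_*)\in\mathcal K$. For small $T$, the map $\Lambda$ sends $\mathcal K$ into itself. By (2), (11) and (12), Lemma 3 applies with $M$ independent of $T$. After decreasing $T$, $\Lambda$ is a contraction for $\|\cdot\|_*$.

The set $\mathcal K$ is closed, bounded and convex in the reflexive space $\mathbb E\times\mathbb P$. It is therefore weakly compact, and hence complete for $\|\cdot\|_*$. Banach's theorem gives $z=\Lambda z$. Then $\eta$, $\tilde v=v\circ X^{-1}$ and $\rho=(m/J)\circ X^{-1}$ solve (1) in the required class. ∎

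## 5. The obstruction: proof of Theorem 2

### Part (a)

For almost every $t$, we have $\tilde v(t)\in W^{2,q}\subset C^1$ up to the boundary, $\eta(t)\in C^2(\overline\omega)$, and $E\eta,E\eta_t\in C^1(\omega')$. Fix such a $t$. The field $V(x')=\tilde v(t,x',h(x'))=(V',V_3)$ is $C^1$ on $\omega'$, and impermeability reads
$$V'\cdot\nabla(E\eta)=V_3-V'\cdot\nabla h_0-E\eta_t .$$
The right side is $C^1$ on $\omega'$, and the left side vanishes outside $\omega$. So the gradient of the left side vanishes on $\partial\omega$.

On $\partial\omega$, clamping gives $\nabla\eta=0$ and $\nabla^2\eta=\Delta\eta\;\nu\otimes\nu$. Computed from inside $\omega$, that gradient is therefore $(V'\cdot\nu)\,\Delta\eta\;\nu$. This proves the first identity.

By the boundary conditions, $\beta(\tilde v-W)=-[S(\nabla\tilde v)n]_{\tan}$, which is continuous across the edge. The field $\tilde v-W$ is also continuous, and it equals $\tilde v$ on the edge. This proves the second identity.

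### Part (b)

We make the fluid cross the edge. Part (a) then imposes a third boundary condition on the plate, and we show that the plate cannot satisfy it.

**The data.** Let $s=\operatorname{dist}(\cdot,\partial\omega)$. Take $\eta^0=0$ and a constant $\rho^0>0$. Choose $\eta^1$ in one of two ways.

1. For general $p,q$, take $\eta^1$ smooth in $\omega$ and equal to $s^a$ near $\partial\omega$, where
$$2-\tfrac2p-\tfrac1q<a<2-\tfrac2p .$$
The lower bound gives $E\eta^1\in B$ and $a>1$, so $\eta^1$ is clamped.
2. If $2/p+3/q<1$, take $\eta^1=0$.

Let $\xi$ be a smooth vector field that is tangent to $\partial\Omega_0$ and equals $\nu$ on the edge. Apply Lemma 4 on the smooth domain $\Omega_0$, with smooth $d$ and $n$, and put
$$v^0=V^0-\frac1\mu\Big(\sum_ja_jQ_jV^0+d\,\beta\xi\Big),\qquad V^0=L\eta^1+\xi .$$
On the wall, $v^0-W(0)=\xi$, and (10) gives $[S(\nabla v^0)n]_{\tan}=-\beta\xi$. So (3) and (4) hold. In choice 2, $v^0$ is smooth, and we take $\rho^0$ so large that $(\rho^0)^\gamma>\max S(\nabla v^0)_{33}$.

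Suppose that a solution exists. Its velocity is continuous, and $v^0\cdot\nu=1$ on the edge. After decreasing $T$, part (a) gives
$$\eta=\partial_\nu\eta=\Delta\eta=0\quad\text{on }\partial\omega\text{ for almost every }t.\tag{16}$$
The load $H=P\eta=-\sigma N\cdot e_3$ belongs to $L^pL^\infty$.

**A boundary-layer test function.** Let
$$\varphi(r)=\operatorname{Im}\exp(-e^{-i\pi/6}r)=e^{-\sqrt3r/2}\sin(r/2).$$
Then $\varphi(0)=0$ and $\varphi''''-\varphi''+\varphi=0$. Euler's Gamma integral gives
$$c_\alpha:=\int_0^\infty r^\alpha\varphi(r)\,dr=\sin\frac{(\alpha+1)\pi}6\int_0^\infty r^\alpha e^{-r}\,dr>0\qquad(0\le\alpha\le2).$$

Let $\chi(t,x')$ be a smooth cutoff that equals $1$ near $\{0\}\times\partial\omega$ and is supported where $t<T$ and $s$ is smooth. For large $k$ set
$$\psi_k=\chi\,e^{-k^2t}\varphi(ks).$$
Multiply $P\eta=H$ by $\psi_k$ and integrate by parts. By (16) and $\psi_k|_{\partial\omega}=0$, no terms on $\partial\omega$ appear. Thus
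$$\int_\omega\eta^1\psi_k(0)+\int_0^T\!\!\int_\omega H\psi_k=\int_0^T\!\!\int_\omega\eta\,(\partial_t^2+\Delta\partial_t+\Delta^2)\psi_k.\tag{17}$$

**The right side of (17) is $o(k^{-3})$.** The terms of order $k^4$ cancel by the equation for $\varphi$, so
$$|(\partial_t^2+\Delta\partial_t+\Delta^2)\psi_k|\le Ck^3e^{-k^2t}e^{-ks/2}.$$
Since $\eta(0)=0$ and $\eta_t\in L^pW_0^{2,q}$, Hardy's inequality gives
$$\|\eta(t)/s^2\|_q\le C\|\eta(t)\|_{W^{2,q}}\le Ct^{1-1/p}.$$
Also $\|s^2e^{-ks/2}\|_{L^{q'}(\omega)}\le Ck^{-3+1/q}$ and $\int_0^\infty t^{1-1/p}e^{-k^2t}\,dt=Ck^{-4+2/p}$. The right side of (17) is therefore
$$O(k^{-4+2/p+1/q})=o(k^{-3}).$$

**The left side of (17) is not $o(k^{-3})$.** In choice 1, rescaling $s$ gives
$$\int_\omega\eta^1\psi_k(0)\sim c_a|\partial\omega|\,k^{-1-a}.$$
On the other hand,
$$\Big|\iint H\psi_k\Big|\le\|H\|_{L^pL^\infty}\|\psi_k\|_{L^{p'}L^1}\le Ck^{-3+2/p}.$$
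Since $a<2-2/p$, the first term dominates both this term and $k^{-3}$.

In choice 2, we have $B\subset C^1$, so $H$ is continuous on $[0,T]\times\overline\omega$. Moreover $H(0)=(\rho^0)^\gamma-S(\nabla v^0)_{33}>0$. Rescaling $t$ and $s$ gives
$$k^3\iint H\psi_k\longrightarrow c_0\int_{\partial\omega}H(0)>0 .$$

Both choices contradict (17). ∎

## References

[A] H. Amann, *Linear and Quasilinear Parabolic Problems*, Vol. I, Birkhäuser, 1995.

[BDN] K. Bhandari, I. A. Djebour, Š. Nečasová, *Maximal regularity for a compressible fluid-structure interaction system with Navier-slip boundary conditions*, arXiv:2604.00973 (2026).

[BN] D. Breit, P. M. Ngougoue Ngougoue, *Well-posedness and regularity in thermodynamics of compressible fluid-structure interactions*, arXiv:2607.04752 (2026).

[DS] R. Denk, R. Schnaubelt, *A structurally damped plate equation with Dirichlet–Neumann boundary conditions*, J. Differential Equations 259 (2015), 1323–1353.

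[DT] I. A. Djebour, T. Takahashi, *On the existence of strong solutions to a fluid structure interaction problem with Navier boundary conditions*, J. Math. Fluid Mech. 21 (2019).

[G] P. Grisvard, *Équations différentielles abstraites*, Ann. Sci. École Norm. Sup. (4) 2 (1969), 311–395.

[K] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975), 181–205.

[M] M. Murata, *On a maximal $L_p$–$L_q$ approach to the compressible viscous fluid flow with slip boundary condition*, Nonlinear Anal. 106 (2014), 86–109.

[MT] D. Maity, T. Takahashi, *Existence and uniqueness of strong solutions for the system of interaction between a compressible Navier–Stokes–Fourier fluid and a damped plate equation*, Nonlinear Anal. Real World Appl. 59 (2021); arXiv:2006.00488.
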